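\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}

\title{A short proof of the Gaussian approximation\\ of maxima of Wiener functionals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Koike's bound on the Kolmogorov distance between a maximum of Wiener functionals and a Gaussian maximum. The argument uses a single test function, $(1+\sum_je^{\beta x_j})^{-1}$, and takes nothing from the literature except the Gaussian and Malliavin integration by parts formulas. The anti-concentration inequalities behind earlier proofs are replaced by a one-line estimate for this function at fixed $\beta$. No cutoff, mollification or coupling is needed. The proof gives both parts of Koike's theorem with explicit constants, through a stronger bound with exponent $1/2$ in place of $1/3$.

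\vspace{3mm}

\noindent\textit{Keywords}: Anti-concentration; Kolmogorov distance; Malliavin calculus; Maximum; Stein's method.
\end{abstract}

\section{Introduction}

To test whether one asset price leads another, one can compute a cross-covariance estimator at many candidate lags and reject when the largest value is too large. Calibrating this test requires the law of the maximum of many dependent functionals of Brownian motion. This problem led Koike \cite{Koike2019} to compare a general vector $F=(F_1,\dots,F_d)^\top$ of centered, Malliavin differentiable random variables with a centered Gaussian vector $Z$ whose covariance matrix $\mathfrak{C}$ may be singular. The comparison is expressed through
\begin{equation}\label{def:delta}
\Delta=E\Big[\max_{1\leq i,j\leq d}|\tau_{ij}-\mathfrak{C}(i,j)|\Big],
\qquad \tau_{ij}=\langle DF_i,-DL^{-1}F_j\rangle_H.
\end{equation}
The main result, Theorem 2.1 of \cite{Koike2019}, gives two bounds for the Kolmogorov distance between $\max_jF_j$ and $\max_jZ_j$ when $d\geq2$:
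\[
\text{(a)}\ \ C\Delta^{1/3}\{1\vee a_d^2\vee\log(1/\Delta)\}^{1/3}(\log d)^{1/3},
\qquad
\text{(b)}\ \ C'\Delta^{1/3}(\log d)^{2/3}.
\]
Here $a_d$ is the expected maximum of the standardized coordinates of $Z$. The constant $C$ depends on positive lower and upper bounds for the variances of the $Z_j$, and $C'$ on the lower bound alone. Our purpose is to prove this theorem by a simpler argument.

The original proof joins the Malliavin--Stein method of Nourdin and Peccati \cite{NP2009,NP2012} to the comparison technique of Chernozhukov, Chetverikov and Kato \cite{CCK2015}. It composes a smooth cutoff with a smooth maximum, interpolates between $F$ and $Z$, and removes the smoothing by means of a coupling lemma and two imported anti-concentration inequalities. These inequalities carry most of the difficulty. The one for (a), Theorem 3 of \cite{CCK2015}, relies on a density formula for Gaussian maxima and on Gaussian concentration. The one for (b) is Nazarov's inequality, proved by estimating the Gaussian surface measure of the facets of a polyhedron \cite{Nazarov2003,CCK2017}.

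Three later papers are close to this one. Chernozhukov, Chetverikov, Kato and Koike \cite{CCKK2022} improved (b) to the order $\Delta^{1/2}\log d$ for vectors with a Stein kernel, still using Nazarov's inequality. In their work on independent sums \cite{CCKK2026}, the same authors use a logistic approximation of rectangle indicators, estimate its derivatives in expectation, and obtain bounds involving the expected Gaussian maximum. Finally, Chernozhukov and Koike \cite[Theorem 1]{CK2026} prove an anti-concentration inequality strong enough for both (a) and (b) by Gaussian integration by parts.

The simplest proof of Koike's theorem that we know how to assemble from the literature inserts this last inequality into the original argument, from which the coupling can be dropped. That proof smooths twice. To obtain anti-concentration, it smooths the maximum, integrates by parts, disposes of repeated coordinates and ties, and takes two successive limits to return to an indicator of the true maximum. It then smooths this indicator again, with a cutoff, in order to interpolate.

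We avoid this round trip. For the test function used below, the gradient and the Hessian are controlled pointwise by one function $h$, and $h$ is in turn dominated by the expression that Gaussian integration by parts produces. A one-line bound on the Gaussian mean of $h$ therefore controls both the interpolation error and the smoothing error, and no property of the law of the true maximum has to be established first. The cutoff is also unnecessary, since an orthant indicator lies between two explicit linear combinations of translates of the test function.

Section \ref{sec:main} states the steps of the argument and relates them to earlier work. Appendix \ref{sec:prelim} recalls the two integration by parts formulas, and Appendix \ref{sec:proofs} gives all the proofs.

\section*{Notation}

We write $Z=(Z_1,\dots,Z_d)^\top$ for a centered Gaussian vector with covariance matrix $\mathfrak{C}=(\mathfrak{C}(i,j))$, and assume that $\sigma_j=\sqrt{\mathfrak{C}(j,j)}>0$ for every $j$. We set
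\[
a_d=E\Big[\max_{1\leq j\leq d}Z_j/\sigma_j\Big],\qquad
A=E\Big[0\vee\max_{1\leq j\leq d}Z_j/\sigma_j\Big].
\]
For $x\in\mathbb{R}^d$ and $t\in\mathbb{R}$, we put $x_\vee=\max_jx_j$ and $x+t=(x_1+t,\dots,x_d+t)^\top$. Inequalities between vectors are coordinatewise, $\partial_j=\partial/\partial x_j$, and all sums run from $1$ to $d$.

We fix an isonormal Gaussian process $W$ over a real separable Hilbert space $H$. As in \cite{Nualart2006,NP2012}, $D$ is the Malliavin derivative, $\delta$ is its adjoint, and $L^{-1}$ is the pseudo-inverse of the Ornstein--Uhlenbeck operator $L$. The domain of $D$ in $L^2$ is denoted by $\mathbb{D}_{1,2}$.

\section{Main results}\label{sec:main}

Let $F_1,\dots,F_d\in\mathbb{D}_{1,2}$ be centered, and let $\Delta$ be given by \eqref{def:delta}. For $\beta>0$ and $x\in\mathbb{R}^d$, define
\[
q(x)=\frac{1}{1+\sum_je^{\beta x_j}},\qquad h(x)=\beta q(x)(1-q(x)).
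\]
The following estimate does the work of the anti-concentration inequalities.

\begin{lemma}\label{key}
Suppose that $\mathfrak{C}(j,j)=1$ for all $j$. Then $sE[h(x+sZ)]\leq A$ for all $x\in\mathbb{R}^d$ and $s\geq0$.
\end{lemma}

\begin{rmk}\label{rmk:key}
The closest computation known to us is in Section 2.1 of \cite{CK2026}. Let $\Phi=\beta^{-1}\log\sum_je^{\beta(x_j+Z_j)}$, and let $\psi:\mathbb{R}\to[0,1]$ be nondecreasing with a bounded continuous derivative. That computation gives
\[
E[\psi'(\Phi)v+\beta\psi(\Phi)(1-v)]\leq A
\]
for a certain random variable $v\in[0,1]$. In \cite{CK2026} the second term is discarded, and $v$ is shown to tend to $1$ as $\beta\to\infty$. Lemma \ref{key} amounts to keeping both terms and taking $\psi(t)=1/(1+e^{-\beta t})$. Then $\beta\psi\geq\psi'$, so $v$ drops out for every $\beta$. We prove the lemma directly, without introducing $\Phi$, $\psi$ or $v$.
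\end{rmk}

Applying Lemma \ref{key} along a path from $Z$ to $F$ gives a comparison for $q$.

\begin{proposition}\label{comparison}
Suppose that $\mathfrak{C}(j,j)=1$ for all $j$. Then, for every $y\in\mathbb{R}^d$,
\[
|E[q(F-y)]-E[q(Z-y)]|\leq3\beta A\Delta.
\]
\end{proposition}

\begin{rmk}
The path is the usual Slepian interpolation. It was combined with the smooth maximum in \cite{Chatterjee2005,CCK2015} for Gaussian vectors and in \cite{NPV2014,Koike2019} for Wiener functionals. The idea of gaining a power of the smoothing parameter by averaging the Hessian over the Gaussian part of the path comes from \cite{CCKK2022}. We also claim no priority for logistic smoothing, or for deriving Gaussian estimates from logistic weights; both appear in \cite{CCKK2026}. Our comparison with that paper rests on the account of the method in its introduction, and its technical lemmas may contain estimates close to Lemma \ref{key}.
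\end{rmk}

The passage from $q$ to an indicator is algebraic.

\begin{lemma}\label{sandwich}
Set $c=\beta^{-1}\log3$, $r=\beta^{-1}\log d$ and
\[
q_-(x)=2q(x+c)-q(x),\qquad q_+(x)=2q(x-r-c)-q(x-r).
\]
Then $q_-(x)\leq1_{\{x\leq0\}}\leq q_+(x)$ for every $x\in\mathbb{R}^d$.
\end{lemma}

These three statements yield the following bound.

\begin{theorem}\label{main}
If $\sigma_j\geq\underline{\sigma}>0$ for all $j$, then
\[
\sup_{y\in\mathbb{R}^d}|P(F\leq y)-P(Z\leq y)|\leq\frac{6A}{\underline{\sigma}}\sqrt{\Delta\log(81d)}.
\]
\end{theorem}

Since a difference of probabilities is at most one, the exponent $1/2$ can be lowered to $1/3$. This gives Koike's theorem in full.

\begin{corollary}[\cite{Koike2019}, Theorem 2.1]\label{koike}
Let $d\geq2$ and $\rho=\sup_{t\in\mathbb{R}}|P(F_\vee\leq t)-P(Z_\vee\leq t)|$.

\noindent(a) If $\mathfrak{C}(j,j)\geq\underline{\sigma}^2$ for all $j$, where $\underline{\sigma}>0$, then
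\[
\rho\leq11\,\underline{\sigma}^{-2/3}\Delta^{1/3}\{1\vee a_d^2\vee\log(1/\Delta)\}^{1/3}(\log d)^{1/3},
\]
with the right side read as $0$ when $\Delta=0$.

\noindent(b) If $\mathfrak{C}(j,j)\geq b>0$ for all $j$, then
\[
\rho\leq14\,b^{-1/3}\Delta^{1/3}(\log d)^{2/3}.
\]
\end{corollary}

\begin{rmk}
Part (a) needs no upper bound on the variances, and the proof shows that $\log(1/\Delta)$ can be deleted. Since $A\leq1+\sqrt{2\log d}$ (see Appendix \ref{proof:koike}), Theorem \ref{main} also recovers the order $\Delta^{1/2}\log d$ of \cite{CCKK2022}. We regard these improvements as by-products: apart from its constant, Theorem \ref{main} is what one would expect from combining \cite{CCKK2022} with \cite{CK2026}. The contribution of this note is the proof.
\end{rmk}

\appendix
\section*{Appendix}

\section{Preliminaries}\label{sec:prelim}

Let $\psi:\mathbb{R}^d\to\mathbb{R}$ be of class $C^1$ with bounded partial derivatives. For each $j$,
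\begin{align}
E[Z_j\psi(Z)]&=\sum_i\mathfrak{C}(i,j)E[\partial_i\psi(Z)],\label{ibp-z}\\
E[F_j\psi(F)]&=\sum_iE[\tau_{ij}\,\partial_i\psi(F)].\label{ibp-f}
\end{align}
Formula \eqref{ibp-z} is Stein's identity. It holds for singular $\mathfrak{C}$ too: represent $Z$ as $\mathfrak{C}^{1/2}G$ with $G$ standard Gaussian, and integrate by parts in each coordinate of $G$.

Formula \eqref{ibp-f} is the basic identity of \cite{NP2009}. Since $F_j$ is centered and $L=-\delta D$ \cite[Proposition 1.4.3]{Nualart2006}, we have $F_j=\delta(-DL^{-1}F_j)$. Duality gives $E[F_j\psi(F)]=E[\langle D\psi(F),-DL^{-1}F_j\rangle_H]$, and $D\psi(F)=\sum_i\partial_i\psi(F)DF_i$ by the chain rule \cite[Proposition 1.2.3]{Nualart2006}. Both $DF_i$ and $DL^{-1}F_j$ are square integrable, so each $\tau_{ij}$ is integrable and $\Delta<\infty$.

\section{Proofs}\label{sec:proofs}

Put $p_j(x)=e^{\beta x_j}q(x)>0$. The definition of $q$ gives
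\begin{equation}\label{derivatives}
\sum_jp_j=1-q,\qquad
\partial_jq=-\beta qp_j,\qquad
\partial_ip_j=\beta(1_{\{i=j\}}p_j-p_ip_j).
\end{equation}

\subsection{Proof of Lemma \ref{key}}

Since $\mathfrak{C}(j,j)=1$ and hence $\mathfrak{C}(i,j)\leq1$, \eqref{derivatives} implies
\[
\sum_{i,j}\mathfrak{C}(i,j)\,\partial_ip_j\geq\beta\{(1-q)-(1-q)^2\}=h.
\]
Therefore, by \eqref{ibp-z},
\[
sE[h(x+sZ)]\leq s\sum_{i,j}\mathfrak{C}(i,j)E[(\partial_ip_j)(x+sZ)]
=E\Big[\sum_jZ_j\,p_j(x+sZ)\Big]\leq E[0\vee Z_\vee]=A.
\]
The last inequality holds because the $p_j$ are positive and sum to less than one.\hfill$\Box$

\subsection{Proof of Proposition \ref{comparison}}

By \eqref{derivatives} we have $\partial_i\partial_jq=\beta^2q(2p_ip_j-1_{\{i=j\}}p_j)$, so
\begin{equation}\label{hessian}
\sum_{i,j}|\partial_i\partial_jq|\leq\beta^2q\{2(1-q)^2+(1-q)\}\leq3\beta h.
\end{equation}
Only the law of $Z$ matters, so we take $Z$ independent of $W$. Set $V_\theta=F\sin\theta+Z\cos\theta-y$ for $0\leq\theta\leq\pi/2$. The first and second derivatives of $q$ are bounded. We may thus differentiate under the expectation, and then apply \eqref{ibp-f} with $Z$ held fixed and \eqref{ibp-z} with $F$ held fixed:
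\begin{align*}
\frac{d}{d\theta}E[q(V_\theta)]
&=\sum_jE[(F_j\cos\theta-Z_j\sin\theta)\,\partial_jq(V_\theta)]\\
&=\sin\theta\cos\theta\sum_{i,j}E[(\tau_{ij}-\mathfrak{C}(i,j))\,\partial_i\partial_jq(V_\theta)].
\end{align*}
The vector $F$ and the variables $\tau_{ij}$ are $\sigma(W)$-measurable. Lemma \ref{key}, with $x=F\sin\theta-y$ and $s=\cos\theta$, gives $\cos\theta\,E[h(V_\theta)\mid W]\leq A$. Hence \eqref{hessian} yields
\[
\Big|\frac{d}{d\theta}E[q(V_\theta)]\Big|
\leq3\beta\sin\theta\;E\Big[\max_{i,j}|\tau_{ij}-\mathfrak{C}(i,j)|\cdot\cos\theta\,E[h(V_\theta)\mid W]\Big]
\leq3\beta A\Delta\sin\theta.
\]
Integrating over $[0,\pi/2]$ proves the claim.\hfill$\Box$

\subsection{Proof of Lemma \ref{sandwich}}

For every $s\geq0$,
\[
\frac{2}{1+3s}-\frac{1}{1+s}=\frac{1-s}{(1+3s)(1+s)}
\leq1_{\{s\leq1\}}\leq
\frac{3+5s}{3+4s+s^2}=\frac{2}{1+s/3}-\frac{1}{1+s}.
\]
Let $S=\sum_je^{\beta x_j}$. The leftmost expression equals $q_-(x)$ at $s=S$, and the rightmost equals $q_+(x)$ at $s=S/d$. It remains to note that $1_{\{S\leq1\}}\leq1_{\{x\leq0\}}\leq1_{\{S/d\leq1\}}$.\hfill$\Box$

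\subsection{Proof of Theorem \ref{main}}

Dividing $F_j$ and $Z_j$ by $\sigma_j$ changes neither the supremum nor $A$, and replaces $\Delta$ by a number not exceeding $\Delta/\underline{\sigma}^2$. We may therefore assume that $\sigma_j=\underline{\sigma}=1$ for all $j$.

Fix $y\in\mathbb{R}^d$ and put $u(t)=E[q(Z-y-t)]$ for $t\in\mathbb{R}$. Since $-\sum_j\partial_jq=h$, Lemma \ref{key} gives $u'(t)=E[h(Z-y-t)]\leq A$. Consequently,
\begin{align*}
E[q_+(Z-y)]-E[q_-(Z-y)]
&=2\{u(r+c)-u(r)\}+\{u(r)-u(0)\}+2\{u(0)-u(-c)\}\\
&\leq A(r+4c)=A\beta^{-1}\log(81d).
\end{align*}
Proposition \ref{comparison}, applied to each translate of $q$, gives $|E[q_\pm(F-y)]-E[q_\pm(Z-y)]|\leq9\beta A\Delta$. By Lemma \ref{sandwich}, $P(Z\leq y)$ lies in the interval from $E[q_-(Z-y)]$ to $E[q_+(Z-y)]$, and $P(F\leq y)$ lies within $9\beta A\Delta$ of that interval. Thus
\[
|P(F\leq y)-P(Z\leq y)|\leq A\{9\beta\Delta+\beta^{-1}\log(81d)\}.
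\]
The infimum of the right side over $\beta>0$ is $6A\sqrt{\Delta\log(81d)}$, including when $\Delta=0$.\hfill$\Box$

\subsection{Proof of Corollary \ref{koike}}\label{proof:koike}

Let $X_j=Z_j/\sigma_j$. From $0\vee X_\vee\leq X_\vee+|X_1|$ we get $A\leq a_d+1\leq2(1\vee a_d)$. Also $\log(81d)\leq8\log d$ for $d\geq2$. Since $\rho\leq1$, Theorem \ref{main} with $y=(t,\dots,t)^\top$ gives
\[
\rho^3\leq\rho^2\leq1152\,\underline{\sigma}^{-2}(1\vee a_d^2)\,\Delta\log d.
\]
This proves (a), as $1152\leq11^3$.

For (b), Jensen's inequality gives $e^{\lambda a_d}\leq\sum_jE[e^{\lambda X_j}]=de^{\lambda^2/2}$ for $\lambda>0$. Taking $\lambda=\sqrt{2\log d}$ shows that $0\leq a_d\leq\sqrt{2\log d}$, so $1\vee a_d^2\leq2\log d$. Now use the last display with $\underline{\sigma}=\sqrt{b}$, and note that $2304\leq14^3$.\hfill$\Box$

{\small
\begin{thebibliography}{99}

\bibitem{Chatterjee2005}
Chatterjee, S. (2005). An error bound in the Sudakov--Fernique inequality. arXiv:math/0510424.

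\bibitem{CCK2015}
Chernozhukov, V., Chetverikov, D. and Kato, K. (2015). Comparison and anti-concentration bounds for maxima of Gaussian random vectors. \textit{Probab. Theory Related Fields} \textbf{162}, 47--70.

\bibitem{CCK2017}
Chernozhukov, V., Chetverikov, D. and Kato, K. (2017). Detailed proof of Nazarov's inequality. arXiv:1711.10696.

\bibitem{CCKK2022}
Chernozhukov, V., Chetverikov, D., Kato, K. and Koike, Y. (2022). Improved central limit theorem and bootstrap approximations in high dimensions. \textit{Ann. Statist.} \textbf{50}, 2562--2586.

\bibitem{CCKK2026}
Chernozhukov, V., Chetverikov, D., Kato, K. and Koike, Y. (2026). Sharp high-dimensional Gaussian approximations over rectangles without covariance restrictions. arXiv:2611.21474.

\bibitem{CK2026}
Chernozhukov, V. and Koike, Y. (2026). Intrinsic geometry for Gaussian anti-concentration, bootstrap and approximations. arXiv:2612.24214.

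\bibitem{Koike2019}
Koike, Y. (2019). Gaussian approximation of maxima of Wiener functionals and its application to high-frequency data. \textit{Ann. Statist.} \textbf{47}, 1663--1687.

\bibitem{Nazarov2003}
Nazarov, F. (2003). On the maximal perimeter of a convex set in $\mathbb{R}^n$ with respect to a Gaussian measure. In \textit{Geometric Aspects of Functional Analysis}, Lecture Notes in Math. \textbf{1807}, 169--187. Springer.

\bibitem{NP2009}
Nourdin, I. and Peccati, G. (2009). Stein's method on Wiener chaos. \textit{Probab. Theory Related Fields} \textbf{145}, 75--118.

\bibitem{NP2012}
Nourdin, I. and Peccati, G. (2012). \textit{Normal Approximations with Malliavin Calculus: From Stein's Method to Universality}. Cambridge University Press.

\bibitem{NPV2014}
Nourdin, I., Peccati, G. and Viens, F. G. (2014). Comparison inequalities on Wiener space. \textit{Stochastic Process. Appl.} \textbf{124}, 1566--1581.

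\bibitem{Nualart2006}
Nualart, D. (2006). \textit{The Malliavin Calculus and Related Topics}, 2nd edn. Springer.

\end{thebibliography}
}

\end{document}
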